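\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\title[The complexity of Baxter classes]
{The complexity of Baxter classes \\ and the limits of hook length formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\Baxter}{\mathbf{Baxter}}
\newcommand{\Hopf}{\mathbf{H}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\Ll}{\mathtt{l}}
\newcommand{\Lr}{\mathtt{r}}
\newcommand{\Card}{\textsc{Card}}

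\begin{document}

\begin{abstract}
    The cardinality of a plactic, hypoplactic or sylvester class is given by
    a hook length formula or by a determinant. We prove that computing the
    cardinality of a Baxter class, that is the number of permutations
    inserting to a given pair of twin binary trees, is $\SP$-complete. The
    Hopf algebra $\Baxter$ is the threshold of this phenomenon: for each
    proper Hopf subalgebra of $\FQSym$ defined by lattice congruences, the
    problem is $\SP$-complete if the subalgebra contains $\Baxter$, and is
    solvable in time $n^{O(\log n)}$ otherwise. Our method also shows that
    counting linear extensions is $\SP$-complete for planar lattices and for
    interval orders, and that the permanent is $\SP$-complete for
    $0/1$-matrices whose ones are consecutive in each row.
\end{abstract}

\maketitle
{\small \tableofcontents}

\section{Introduction} \label{sec:Intro}
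Many Hopf subalgebras of the Malvenuto-Reutenauer algebra $\FQSym$ are spanned
by the sums of the classes of a congruence on words. The first invariant of
such a class is its cardinality. It counts the $\mathsf{Q}$-symbols of a given
shape in the associated Robinson-Schensted-like correspondence, and it plays
the role of the dimension of a representation. In the classical cases it has a
closed expression: the hook length formula of Frame, Robinson and
Thrall~\cite{FRT54} for the plactic monoid, MacMahon's determinant for the
hypoplactic monoid, and Knuth's hook length formula on binary trees for the
sylvester monoid~\cite{HNT05}.
\smallskip

Giraudo~\cite{Gir12} added to this list the Baxter monoid, whose classes of
permutations are encoded by pairs of twin binary trees. The same classes arise
from a lattice congruence of Reading~\cite{Rea05}, and from diagonal
rectangulations in the work of Law and Reading~\cite{LR12}. Most of the
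sylvester theory has a Baxter counterpart, including the insertion algorithm,
the lattice, the multiplicative bases and the graded graphs in duality. The
formula for the cardinality of a class is missing. One knows that a class is
the set of linear extensions of a poset obtained by superposing the two
trees~\cite{Gir12}, and these posets have been studied in~\cite{Mee19,ACFF25}.
\smallskip

We explain this absence. We prove that \emph{computing the cardinality of a
Baxter class is $\SP$-complete} (Corollary~\ref{cor:Baxter}). Hence no product,
determinant or recursion that can be evaluated in polynomial time gives these
numbers, unless every function of $\SP$ is computable in polynomial time. We
then treat all the Hopf subalgebras of $\FQSym$ that Reading~\cite{Rea05}
builds from lattice congruences, and we obtain a dichotomy
(Theorem~\ref{thm:Dichotomy}). \emph{For such a proper subalgebra, computing
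the cardinalities of the classes is $\SP$-complete if it contains $\Baxter$,
and can be done in time $n^{O(\log n)}$ if it does not.} Thus, unless $\SP$ has
quasi-polynomial algorithms, $\Baxter$ is the smallest of these algebras for
which the problem is hard.
\smallskip

Brightwell and Winkler~\cite{BW91} showed that counting linear extensions is
$\SP$-complete. The result closest to ours is due to Dittmer and
Pak~\cite{DP20}, who extended this to posets of dimension two, and so to
intervals of the permutohedron, using gadgets found by computer algebra. Baxter
classes are very special intervals and are not covered by their theorem. Our
proof does not use it and needs no computer. It shows that \emph{counting
linear extensions is $\SP$-complete for posets that are at the same time planar
lattices and interval orders} (Theorem~\ref{thm:Posets}). It also shows that
\emph{the permanent is $\SP$-complete for $0/1$-matrices with consecutive ones
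in each row} (Theorem~\ref{thm:Permanent}). Such matrices were considered by
Diaconis, Graham and Holmes~\cite{DGH01}, and hardness was known for the larger
class of chordal bipartite graphs~\cite{OUU10} (see also~\cite{DJM17}). To our
knowledge, the cases of planar lattices, of interval orders and of these
matrices were all open.
\smallskip

Our hard posets consist of one chain and of elements each confined to an
interval of this chain. Their number of linear extensions is a polynomial in
the positions of the endpoints of the intervals. Polynomial interpolation, a
technique due to Valiant~\cite{Val79}, lets us evaluate this polynomial at
positions that are not increasing. We choose them so that the two ends of each
interval almost coincide. Long intervals then stop interacting, and what
remains counts the matchings of a planar graph.
\smallskip

Section~\ref{sec:Prelim} fixes the notations and describes the congruences
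under study. In Section~\ref{sec:Diagrams}, we introduce \emph{twin arch
diagrams}, compute the number of linear extensions of their posets, and prove
that this number is hard to evaluate. Section~\ref{sec:Unfold} gives an
algorithm that turns such a poset into a class of the Baxter congruence, or of
any nontrivial finer congruence of our family. Section~\ref{sec:Dichotomy}
deals with the remaining congruences and establishes the dichotomy. Finally,
Section~\ref{sec:Connections} derives the consequences for rectangulations,
posets and permanents.

\section{Preliminaries} \label{sec:Prelim}

\subsection{Permutations and posets, definitions and notations}
A \emph{subword} of a word $u$ is obtained by erasing some letters of $u$, and
$u^\sim$ is the mirror image of $u$. A permutation of $\Sn_n$ is seen as a word
on $\{1, \dots, n\}$. In the \emph{permutohedron order}, $\sigma$ is below
$\nu$ if, for all $a < c$ such that $c$ precedes $a$ in $\sigma$, the letter
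$c$ also precedes $a$ in $\nu$.
\medskip

Let $(P, \prec)$ be a finite poset. We write its linear extensions as words and
denote their number by $e(P)$. The \emph{cover graph} of $P$ is its undirected
Hasse diagram. We use two classical facts. Any two linear extensions are
connected by exchanges of adjacent incomparable letters. If $y$ covers $x$,
then $xy$ is a factor of some linear extension. The next lemma is due to
Bj\"orner and Wachs~\cite{BjW91}.

\begin{Lemma} \label{lem:Interval}
    Let $[\alpha, \beta]$ be an interval of the permutohedron. Set $x \prec y$
    if $x$ precedes $y$ in both $\alpha$ and $\beta$. Then $[\alpha, \beta]$
    is the set of linear extensions of $\prec$. Moreover, if $x \prec y$ and
    the integer $z$ lies strictly between $x$ and $y$, then $x \prec z$ or
    $z \prec y$.
\end{Lemma}
\begin{proof}
    For $a < c$, one has $a \prec c$ if and only if $a$ precedes $c$ in
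    $\beta$, and $c \prec a$ if and only if $c$ precedes $a$ in $\alpha$. This
    gives the first assertion. If $x < z < y$ and $x$ precedes $y$ in $\beta$,
    then $x$ precedes $z$ or $z$ precedes $y$ in $\beta$. If $y < z < x$, the
    same argument applies to $\alpha$.
\end{proof}

\subsection{Counting problems}
Hardness is understood with respect to polynomial-time Turing reductions. A
\emph{matching} of a graph is any set of pairwise disjoint edges, possibly
empty. Our starting point is the following theorem of Vadhan~\cite{Vad01},
which refines one of Jerrum~\cite{Jer87}.

\begin{Theorem} \label{thm:Vadhan}
    Counting the matchings of a planar bipartite graph is $\SP$-complete.
\end{Theorem}

The number of matchings is multiplicative over connected components, so we may
assume that the graph is connected and has at least one edge.

\subsection{The Baxter congruence and its relatives}
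Let $a < c$ be two adjacent letters of a permutation $\sigma$, so that
$\sigma = u \, ac \, v$ or $\sigma = u \, ca \, v$. Their \emph{trace} is the
word $w_{a + 1} \dots w_{c - 1}$ on the alphabet $\{\Ll, \Lr\}$ where
$w_b := \Ll$ if $b$ occurs in $u$ and $w_b := \Lr$ if $b$ occurs in $v$. For
example, the trace of $1$ and $6$ in $341625$ is $\Lr\Ll\Ll\Lr$.

\begin{Definition} \label{def:Congruence}
    A language $L \subseteq \{\Ll, \Lr\}^*$ is \emph{hereditary} if it
    contains all the subwords of its words. The relation $\equiv_L$ is then
    the equivalence relation on permutations generated by the exchanges of two
    adjacent letters whose trace is not in $L$.
\end{Definition}

The Baxter congruence~\cite{Gir12} allows an exchange when there is an
intermediate value on each side, so it corresponds to $L = \Ll^* \cup \Lr^*$.
The sylvester congruence corresponds to $L = \Ll^*$, and other examples are
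listed in Table~\ref{tab:Summary}. We recall the following results of
Reading~\cite{Rea05,Rea15}, with the arcs of~\cite{Rea15} written as words.

\begin{Theorem} \label{thm:Reading}
    Let $L$ be a hereditary language.
    \begin{enumerate}[label = (\roman*)]
        \item The relation $\equiv_L$ is a lattice congruence of the
        permutohedron, so its classes are intervals. Two permutations that
        differ by the exchange of two adjacent letters are equivalent only if
        the trace of these letters is not in $L$.
        \item The sums of the classes span a Hopf subalgebra $\Hopf_L$ of
        $\FQSym$.
    \end{enumerate}
\end{Theorem}

These are exactly the \emph{translational and insertional} families of lattice
congruences of~\cite{Rea05}. Since every word is a trace, (i) shows that
$\Hopf_L$ contains $\Hopf_{L'}$ if and only if $L$ contains $L'$. In
particular, $\Hopf_L \ne \FQSym$ means that $L \ne \{\Ll, \Lr\}^*$, and
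\begin{equation} \label{eq:ContainsBaxter}
    \Baxter \subseteq \Hopf_L
    \qquad \mbox{if and only if} \qquad
    \Ll^* \cup \Lr^* \subseteq L.
\end{equation}
For a fixed $L$, we denote by $\Card_L$ the problem of computing the
cardinality of the $\equiv_L$-class of a given permutation.

\begin{Lemma} \label{lem:InSP}
    One can compute in polynomial time a poset $P_L(\sigma)$, of the form
    described in Lemma~\ref{lem:Interval}, whose linear extensions form the
    $\equiv_L$-class of $\sigma$. In particular, $\Card_L$ belongs to $\SP$.
\end{Lemma}
\begin{proof}
    By Higman's lemma~\cite{Hig52}, $L$ is defined by finitely many forbidden
    subwords, so membership in $L$ is decidable in polynomial time. Starting
    from $\sigma$, perform allowed exchanges that remove an inversion, as long
    as possible. By Theorem~\ref{thm:Reading}~(i), this reaches the minimum of
    the class, after at most $\binom{n}{2}$ steps. The maximum is found in the
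    same way.
\end{proof}

\section{Twin arch diagrams} \label{sec:Diagrams}

\subsection{Definition and first properties}

\begin{Definition} \label{def:Diagram}
    An \emph{arch diagram} of size $s$ is a partition $D$ of
    $\{1, \dots, 2s\}$ into pairs $I = \{a_I < b_I\}$, called \emph{arches}.
    Two arches $I$ and $J$ \emph{cross, with $I$ first,} if
    $a_I < a_J < b_I < b_J$. A \emph{twin arch diagram} is an arch diagram in
    which each arch is declared \emph{upper} or \emph{lower}, so that two
    arches of the same kind never cross.
\end{Definition}

Let $z := (z_1 < \dots < z_{2s})$ be a sequence of integers. We say that $z$ is
\emph{$g$-spaced} if $z_{i + 1} - z_i \geq g$ for all $i$. The poset $P(D, z)$
consists of a chain
$v_{z_1} \prec v_{z_1 + 1} \prec \dots \prec v_{z_{2s}}$, called its
\emph{spine}, and of one element $x_I$ for each arch $I$. Its order is
generated by the spine and by the relations
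\begin{equation} \label{eq:Poset}
    v_{z_{a_I}} \prec x_I \prec v_{z_{b_I}}
\end{equation}
(see Figure~\ref{fig:Example}). Prolonging the spine at its ends does not
change the number of linear extensions. A \emph{gap} is a pair of consecutive
elements of the spine.

\begin{figure}[ht]
    \centering
    \begin{tikzpicture}[scale=.75,font=\small]
        \draw (-.4,1.5) -- (3.4,1.5);
        \foreach \i in {0,1,2,3} \fill (\i,1.5) circle (2pt);
        \draw[thick] (0,1.5) arc (180:0:1);
        \draw[thick] (1,1.5) arc (180:360:1);
        \node at (1,2.85) {$I$};
        \node at (2,.15) {$J$};
        \node (v0) at (8,0) {$v_0$};
        \node (v1) at (8,1) {$v_1$};
        \node (v2) at (8,2) {$v_2$};
        \node (v3) at (8,3) {$v_3$};
        \node (xi) at (6.7,1) {$x_I$};
        \node (xj) at (9.3,2) {$x_J$};
        \draw[thick] (v0) -- (v1) -- (v2) -- (v3);
        \draw[thick] (v0) -- (xi) -- (v2);
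        \draw[thick] (v1) -- (xj) -- (v3);
    \end{tikzpicture}
    \caption{A twin arch diagram $D$ and the poset $P(D, (0, 1, 2, 3))$.}
    \label{fig:Example}
\end{figure}

For a nonempty set $\gamma$ of arches, let
$a(\gamma) := \max_{I \in \gamma} a_I$ and
$b(\gamma) := \min_{I \in \gamma} b_I$. Define a linear form in the variables
$y := (y_1, \dots, y_{2s})$ by
\begin{equation}
    d_\gamma(y) :=
    \begin{cases}
        y_{b(\gamma)} - y_{a(\gamma)} & \mbox{if $a(\gamma) < b(\gamma)$,} \\
        0 & \mbox{otherwise.}
    \end{cases}
\end{equation}
The choice between the two cases depends on $D$ and not on $y$. Hence
\begin{equation} \label{eq:Cycle}
    Z_D(y) := \sum_{\pi \in \Sn(D)} \;
    \prod_{\gamma \mbox{ \scriptsize cycle of } \pi} d_\gamma(y),
\end{equation}
where $\Sn(D)$ is the group of permutations of the arches, is a polynomial of
degree at most $s$. The next statement is a combinatorial form of the classical
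formula for the moments of sums of independent gamma variables.

\begin{Proposition} \label{prop:Cycle}
    For any increasing sequence of integers $z$, one has
    $e(P(D, z)) = Z_D(z)$.
\end{Proposition}
\begin{proof}
    A linear extension is given by a map $f$ sending each arch $I$ to a gap
    between $v_{z_{a_I}}$ and $v_{z_{b_I}}$, together with a total order on
    each fiber of $f$. A finite set has as many total orders as permutations.
    Thus $e(P(D, z))$ counts the pairs $(f, \pi)$ with $\pi \in \Sn(D)$ and
    $f \circ \pi = f$. For a fixed $\pi$, the map $f$ chooses for each cycle
    $\gamma$ one gap allowed for all the arches of $\gamma$. There are
    $d_\gamma(z)$ such gaps.
\end{proof}

For example, for the diagram of Figure~\ref{fig:Example},
\begin{equation}
    Z_D(y) = (y_3 - y_1)(y_4 - y_2) + (y_3 - y_2),
\end{equation}
so the poset drawn there has five linear extensions.

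\subsection{Extracting matchings}
A \emph{weighting} of $D$ gives to each arch $I$ a \emph{charge}
$c_I \in \{-2, \dots, 2\}$ and a \emph{mass} $m_I \in \{0, 1\}$. A
\emph{matching of $D$} is a set of disjoint pairs of crossing arches. The
\emph{weight} of a pair $\{I, J\}$ crossing with $I$ first is $c_I - c_J$. We
set
\begin{equation}
    M(D, c, m) := \sum_{\mathcal{M}} \;
    \prod_{\substack{\{I, J\} \in \mathcal{M} \\ I \mbox{ \scriptsize first}}}
    (c_I - c_J)
    \prod_{I \mbox{ \scriptsize unmatched}} m_I,
\end{equation}
where $\mathcal{M}$ runs over the matchings of $D$. Let $\lambda$ be a variable
and define $y(\lambda)$ by
\begin{equation} \label{eq:Specialization}
    y_{a_I}(\lambda) := c_I \lambda^2
    \qquad \mbox{and} \qquad
    y_{b_I}(\lambda) := c_I \lambda^2 + m_I \lambda.
\end{equation}

\begin{Lemma} \label{lem:Top}
    The coefficient of $\lambda^s$ in $Z_D(y(\lambda))$ is $M(D, c, m)$.
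\end{Lemma}
\begin{proof}
    We compare the degree of $d_\gamma := d_\gamma(y(\lambda))$ with
    $|\gamma|$. If $\gamma = \{I\}$, then $d_\gamma = m_I \lambda$. If
    $\gamma = \{I, J\}$, then
    \begin{equation}
        d_\gamma =
        \begin{cases}
            0 & \mbox{if $b_I < a_J$,} \\
            m_J \lambda & \mbox{if $a_I < a_J < b_J < b_I$,} \\
            (c_I - c_J) \lambda^2 + m_I \lambda
                & \mbox{if $a_I < a_J < b_I < b_J$.}
        \end{cases}
    \end{equation}
    If $|\gamma| \geq 3$, the degree of $d_\gamma$ is at most $2$. So the
    degree is always at most $|\gamma|$, and equality can occur only for a
    single arch or for two crossing arches. The lengths of the cycles of $\pi$
    sum to $s$. Therefore only the involutions whose $2$-cycles are crossing
    pairs contribute to the coefficient of $\lambda^s$ in~\eqref{eq:Cycle},
    and they give the terms of $M(D, c, m)$.
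\end{proof}

The sequence $y(\lambda)$ is far from increasing, so it defines no poset. It
can nevertheless be reached by interpolation.

\begin{Lemma} \label{lem:Interpolation}
    Fix $g \geq 1$ and $\varepsilon \in \{1, -1\}$. The number $M(D, c, m)$
    can be computed in polynomial time from $O(s^2)$ values
    $Z_D(\varepsilon z)$, where the sequences $z$ are $g$-spaced and have
    entries of absolute value $O(s^3)$.
\end{Lemma}
\begin{proof}
    Let $\iota := (1, 2, \dots, 2s)$. The polynomial
    $F(\lambda, \mu) := Z_D(y(\lambda) + \varepsilon \mu \iota)$ has degree at
    most $2s$ in $\lambda$ and at most $s$ in $\mu$. Lagrange interpolation
    recovers it in polynomial time from its values at the integer points
    \begin{equation}
        0 \leq \lambda \leq 2s,
        \qquad
        20 s^2 + g \leq \mu \leq 20 s^2 + g + s.
    \end{equation}
    At such a point, $|y_i(\lambda)| \leq 10 s^2$ for all $i$. Hence
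    $z := \varepsilon y(\lambda) + \mu \iota$ is $g$-spaced, its entries are
    $O(s^3)$, and $F(\lambda, \mu) = Z_D(\varepsilon z)$. By
    Lemma~\ref{lem:Top}, $M(D, c, m)$ is the coefficient of $\lambda^s \mu^0$
    in $F$.
\end{proof}

\subsection{From planar graphs to twin arch diagrams}
Let $G$ be a connected planar bipartite graph with $N \geq 1$ edges, whose
vertices are black or white. Grouping the edges by their black ends gives a
partition of the set of edges, and so does grouping them by their white ends.
A partition of $\{1, \dots, N\}$ is \emph{noncrossing} if there are no
$i < j < i' < j'$ with $i$, $i'$ in one part and $j$, $j'$ in another. The next
lemma is a dual form of the classical existence of noncrossing Euler tours in
plane graphs.

\begin{Lemma} \label{lem:Numbering}
    One can number the edges of $G$ by $1, \dots, N$, in polynomial time, so
    that both partitions are noncrossing.
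\end{Lemma}
\begin{proof}
    Embed $G$ in the sphere. For each corner formed at a white vertex by two
    distinct consecutive edges, join the black ends of these edges by a curve
    that follows them closely on the side of this corner. These curves cross
    neither each other nor $G$. As $G$ is connected, they connect all the
    black vertices, and we select a spanning tree among them. A thin
    neighborhood of this tree is a disk that contains every black vertex and
    no white vertex, and whose boundary crosses each edge of $G$ exactly once.
    Number the edges along this boundary. This order is read from the
    embedding by walking around the tree.

    The parts of the stars of the black vertices that lie in the disk are
    connected and pairwise disjoint, so the first partition is noncrossing.
    The same holds for the white vertices in the complementary disk.
\end{proof}

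We now define a weighted diagram $D_G$. It has one arch $V_v$ for each vertex
$v$ and four arches $B_e$, $K_e$, $K'_e$, $W_e$ for each edge $e$, with the
following attributes.
\begin{center}
    \smallskip
    \begin{tabular}{c|cccccc}
        Arch & $V_v$, $v$ black & $B_e$ & $K_e$ & $K'_e$ & $W_e$
            & $V_v$, $v$ white \\ \hline
        Kind & lower & upper & lower & upper & lower & upper \\
        Charge & $1$ & $0$ & $-2$ & $2$ & $0$ & $1$ \\
        Mass & $1$ & $0$ & $0$ & $0$ & $0$ & $1$
    \end{tabular}
    \smallskip
\end{center}
Write $I^+$ and $I^-$ for the first and the second endpoint of an arch $I$. We
list the endpoints from left to right by appending, for $e = 1, \dots, N$, the
following factors.
\begin{enumerate}
    \item If $e$ is the smallest of the edges $e_1 < \dots < e_d$ incident to
    its black end $v$, the factor
    $V_v^+ \, B_{e_d}^+ \cdots B_{e_1}^+ \, V_v^-$.
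    \item If $e$ is the smallest of the edges $e_1 < \dots < e_d$ incident to
    its white end $v$, the factor
    $V_v^+ \, W_{e_d}^+ \cdots W_{e_1}^+ \, V_v^-$.
    \item In all cases, the factor
    $K_e^+ \, B_e^- \, {K'_e}^+ \, K_e^- \, W_e^- \, {K'_e}^-$.
\end{enumerate}

\begin{Proposition} \label{prop:Graph}
    The diagram $D_G$ is a twin arch diagram, and $M(D_G, c, m)$ is $(-4)^N$
    times the number of matchings of $G$.
\end{Proposition}
\begin{proof}
    Each of the arches $V_v$, $K_e$ and $K'_e$ has its two endpoints in one
    factor, so its crossings are read from that factor. For an edge $e$ with
    black end $b$ and white end $w$, these crossings and their weights are
    \begin{equation} \label{eq:Path}
        V_b \overset{1}{\mbox{ --- }} B_e \overset{2}{\mbox{ --- }} K_e
        \overset{-4}{\mbox{ --- }} K'_e \overset{-2}{\mbox{ --- }} W_e
        \overset{1}{\mbox{ --- }} V_w.
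    \end{equation}
    Each of them joins an upper arch to a lower arch.

    Two arches $B_e$ and $B_f$ are nested if $e$ and $f$ have the same black
    end. Otherwise, let $e_0$ and $f_0$ be the smallest edges at their black
    ends. A crossing with $B_e$ first would give $e_0 < f_0 < e < f$, which
    Lemma~\ref{lem:Numbering} forbids. For the same reason, $W_e$ and $W_f$
    never cross. The only crossings left are between an upper arch $B_e$ and a
    lower arch $W_f$. Thus $D_G$ is a twin arch diagram.

    These last crossings have weight $0$. Consider a matching of $D_G$ with a
    nonzero contribution. It uses only pairs from the paths~\eqref{eq:Path},
    and it covers the four inner arches of each path, since they have mass
    $0$. On the path of $e$ it is therefore one of
    \begin{equation}
        \bigl\{\{B_e, K_e\}, \{K'_e, W_e\}\bigr\}
        \qquad \mbox{and} \qquad
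        \bigl\{\{V_b, B_e\}, \{K_e, K'_e\}, \{W_e, V_w\}\bigr\}.
    \end{equation}
    Both choices contribute a factor $-4$. The only constraint is that the
    edges with the second choice form a matching of $G$. The unmatched arches
    $V_v$ have mass $1$, and the formula follows.
\end{proof}

\begin{Theorem} \label{thm:Diagrams}
    Fix $g \geq 1$ and $\varepsilon \in \{1, -1\}$. Computing
    $Z_D(\varepsilon z)$, for a twin arch diagram $D$ and a $g$-spaced
    sequence $z$ written in unary, is $\SP$-hard.
\end{Theorem}
\begin{proof}
    By Proposition~\ref{prop:Graph} and Lemma~\ref{lem:Interpolation},
    polynomially many such values, on inputs of polynomial size, give the
    number of matchings of $G$. We conclude by Theorem~\ref{thm:Vadhan}.
\end{proof}

\section{An algorithm from diagrams to classes} \label{sec:Unfold}
Throughout this section, $L$ is a hereditary language satisfying
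\begin{equation} \label{eq:Hypothesis}
    \Ll^* \cup \Lr^* \subseteq L \ne \{\Ll, \Lr\}^*.
\end{equation}
We shall label the elements of $P(D, z)$ by integers so that its linear
extensions form exactly one $\equiv_L$-class.

\subsection{Principle of the algorithm}

\subsubsection{Constants attached to the language}
A word of length $k$ is a subword of both $(\Ll\Lr)^k$ and $(\Lr\Ll)^k$. Hence
we can fix $k \geq 1$ such that
\begin{equation} \label{eq:Alternating}
    (\Ll\Lr)^k \notin L \qquad \mbox{and} \qquad (\Lr\Ll)^k \notin L.
\end{equation}
For $t \geq 0$ and $1 \leq j \leq k$, set
\begin{equation}
    u_{t, j} := \Lr^t \, (\Lr\Ll)^{j - 1} \, \Lr
    \qquad \mbox{and} \qquad
    u'_{t, j} := \Lr^t \, (\Lr\Ll)^{j - 1}.
\end{equation}
These words increase with $t$ and with $j$ for the subword order. Since $L$ is
hereditary, there is $h \geq 1$ such that, for each $j$, the membership in $L$
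of $u_{t, j}$, of $u'_{t, j}$ and of their mirror images does not depend on
$t \geq h$.
\medskip

For an upper arch $I$, let $i(I)$ be the largest $j$ such that
$u_{h, j} \in L$, and let $i'(I)$ be the largest $j$ such that
$u'_{h, j} \in L$. For a lower arch, use the mirror images of these words
instead. These integers exist because $j = 1$ gives powers of $\Lr$. Finally,
set $g := h + 2k$. For the Baxter congruence one can take $k = h = 1$, and then
$i(I) = i'(I) = 1$.

\subsubsection{Blocks}
Let $D$ be a twin arch diagram and $z$ be $g$-spaced. Let $P$ be the poset
$P(D, z)$ with its spine prolonged by $k$ elements at the bottom and $k + h$
elements at the top. To each arch $I$ we attach two \emph{blocks} of $k$
consecutive elements of the spine,
\begin{equation}
    p^I_1 \prec \dots \prec p^I_k
    \qquad \mbox{and} \qquad
    q^I_k \prec \dots \prec q^I_1.
\end{equation}
We call them the \emph{opening} and the \emph{closing} block of $I$, and we
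drop the exponent $I$ when it is clear. They are placed so that
$p_{i(I)} = v_{z_{a_I}}$ and $q_{i'(I)} = v_{z_{b_I}}$.
Relation~\eqref{eq:Poset} becomes
\begin{equation} \label{eq:PosetBlocks}
    p_{i(I)} \prec x_I \prec q_{i'(I)}.
\end{equation}
The other elements of the spine are \emph{plain}. By the choice of $g$, the
blocks are disjoint, they come in the order of the endpoints of $D$, and each
of them is followed by at least $h$ plain elements.

\subsubsection{The algorithm}
We build a word whose letters are the elements of $P$, using temporary symbols
$\star$ and $\circ_I$. For an upper arch $I$, set
\begin{equation}
    X_I := x_I \; \circ_I \; q_1 \, p_1 \, q_2 \, p_2 \, \cdots \, q_k \, p_k.
\end{equation}
For a lower arch, $X_I$ is the mirror image of this word.
\medskip

{\flushleft
    {\bf Algorithm:} {\sc Unfold}. \\
    {\bf Input:} The poset $P$ with its blocks. \\
    {\bf Output:} A word $\Omega$ containing each element of $P$ once. \\
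    \begin{enumerate}
        \item Start from the word $\Omega := \star$.
        \item Process the spine from bottom to top, one plain element or one
        block per step:
        \begin{enumerate}
            \item For a plain element $v$, replace $\star$ by $v \, \star$.
            \item For the opening block of $I$, replace $\star$ by
            $X_I \, \star$ if $I$ is upper, and by $\star \, X_I$ if $I$ is
            lower.
            \item For the closing block of $I$, erase $\star$, and then
            replace $\circ_I$ by $\star$.
        \end{enumerate}
        \item Erase $\star$ and return $\Omega$.
    \end{enumerate}
    {\bf End.}
}
\medskip

We label each element of $P$ by its position in $\Omega$. The linear extensions
of $P$ are then permutations. The trace of two adjacent letters is read on the
factor of $\Omega$ that separates them.
\medskip

As an illustration, take the Baxter congruence and the poset of
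Figure~\ref{fig:Example}, which is small enough to need no plain element. The
successive words are
\begin{equation} \begin{split}
    \star
    & \; \to \; x_I \, {\circ_I} \, v_2 \, v_0 \, {\star}
    \; \to \; x_I \, {\circ_I} \, v_2 \, v_0 \, {\star} \, v_1 \, v_3 \,
        {\circ_J} \, x_J \\
    & \; \to \; x_I \, {\star} \, v_2 \, v_0 \, v_1 \, v_3 \, {\circ_J} \, x_J
    \; \to \; x_I \, v_2 \, v_0 \, v_1 \, v_3 \, {\star} \, x_J.
\end{split} \end{equation}
The five linear extensions become the Baxter class
\begin{equation}
    \{314265, \; 314625, \; 341265, \; 341625, \; 346125\}.
\end{equation}

\subsection{Correctness of the algorithm}
During the execution, an arch is \emph{open} if its opening block has been
processed and its closing block has not. It is \emph{closed} if both have been
processed.

\begin{Lemma} \label{lem:Invariant}
    After each step of {\sc Unfold}, the following assertions hold.
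    \begin{enumerate}[label = (\roman*)]
        \item The last processed element of the spine is next to $\star$.
        \item For each open arch $I$, the word $X_I$ is a factor of $\Omega$.
        The factors of the upper arches are to the left of $\star$ and those
        of the lower arches are to its right. On each side, a more recently
        opened arch is closer to $\star$.
        \item Apart from $\star$, every symbol outside these factors is a
        processed element of the spine or an element $x_J$ with $J$ closed.
    \end{enumerate}
\end{Lemma}
\begin{proof}
    Processing a plain element or an opening block clearly preserves these
    assertions. Consider the closing block of $I$. Arches of the same kind do
    not cross, so $I$ is the most recently opened among the open arches of its
    kind. Hence $\star$ jumps over no other open factor, and (ii) is
    preserved. It lands next to $q_1$, which gives (i). The other letters of
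    $X_I$ now satisfy (iii).
\end{proof}

\begin{Lemma} \label{lem:OwnBlocks}
    Let $I$ be an upper arch. There is $t \geq h$ such that, in any linear
    extension of $P$ where $x_I$ is adjacent to $p_j$ (resp.\ $q_j$), their
    trace is $u_{t, j}$ (resp.\ $u'_{t, j}$). For a lower arch, the same holds
    with the mirror images. In both cases, this trace is in $L$ if and only if
    $j \leq i(I)$ (resp.\ $j \leq i'(I)$).
\end{Lemma}
\begin{proof}
    Let $t$ be the number of letters between $x_I$ and $q_1$ in the final word
    $\Omega$. They include the $h$ plain elements that follow the closing
    block, so $t \geq h$. All of them are written after $I$ is closed. They
    are thus greater than $q_1$ in $P$, and they contribute $\Lr^t$ to the
    trace. The other letters between $x_I$ and $q_j$ are
    $q_1, p_1, \dots, q_{j - 1}, p_{j - 1}$, and between $x_I$ and $p_j$ there
    is also $q_j$. By the order of the spine, each of these letters $q$
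    contributes $\Lr$ and each of these letters $p$ contributes $\Ll$. The
    last assertion follows from the definitions of $h$, $i(I)$ and $i'(I)$.
\end{proof}

\begin{Lemma} \label{lem:Comparable}
    If two adjacent letters of a linear extension of $P$ are comparable, their
    trace is in $L$.
\end{Lemma}
\begin{proof}
    One of the two letters covers the other. The covering
    relations~\eqref{eq:PosetBlocks} are settled by Lemma~\ref{lem:OwnBlocks}.
    It remains to consider consecutive elements $y \prec y'$ of the spine.
    By~\eqref{eq:Hypothesis}, it is enough to show that their trace is in
    $\Ll^* \cup \Lr^*$.
    \smallskip

    \noindent {\bf Case 1:} $y$ and $y'$ are in the same block. Then exactly
    one letter separates them in $\Omega$.
    \smallskip

    \noindent {\bf Case 2:} $y'$ is plain or is the first element of an
    opening block. Just before $y'$ is processed, $y$ is next to $\star$, and
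    $\star$ is then replaced by a word containing $y'$. So every letter
    between $y$ and $y'$ in $\Omega$ is written at this step or later. Such a
    letter is greater than $y'$ in $P$, and the trace is in $\Lr^*$.
    \smallskip

    \noindent {\bf Case 3:} $y' = q^I_k$ is the first element of a closing
    block. Just before this step, $y$ is next to $\star$, and no open factor
    lies between $X_I$ and $\star$. The step erases $\star$, so nothing is
    ever inserted between $y$ and $y'$ afterwards. By
    Lemma~\ref{lem:Invariant}~(iii), each letter between them is $p^I_k$,
    another processed element of the spine, or an element $x_J$ with $J$
    closed. Such a letter is smaller than $y$ in $P$, and the trace is in
    $\Ll^*$.
\end{proof}

\begin{Lemma} \label{lem:Incomparable}
    If two adjacent letters of a linear extension $\tau$ of $P$ are
    incomparable, their trace is not in $L$.
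\end{Lemma}
\begin{proof}
    Say that an arch $I$ \emph{shields} the two letters if both blocks of $I$
    lie between them in $\Omega$, and if the two letters lie between $p^I_k$
    and $q^I_k$ in $\tau$. The trace then has $(\Lr\Ll)^k$ or $(\Ll\Lr)^k$ as
    a subword, so it is not in $L$ by~\eqref{eq:Alternating}. One of the two
    letters is some $x_I$. Let $y$ be the other one.
    \smallskip

    \noindent {\bf Case 1:} $y$ is in a block of $I$. Since $y$ and $x_I$ are
    incomparable, $y = p_j$ with $j > i(I)$, or $y = q_j$ with $j > i'(I)$. We
    conclude by Lemma~\ref{lem:OwnBlocks}.
    \smallskip

    \noindent {\bf Case 2:} $y$ is another element of the spine. Then
    $p^I_k \prec y \prec q^I_k$, so $y$ and $x_I$ lie between $p^I_k$ and
    $q^I_k$ in $\tau$. If $y$ is plain, it is written next to $\star$ while
    $I$ is open. Otherwise $y$ is in a block of an arch $J$ that has an
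    endpoint between $a_I$ and $b_I$. Then $I$ and $J$ are open at the same
    time, and $J$ is opened after $I$ or is of the other kind. In all these
    situations, Lemma~\ref{lem:Invariant}~(ii) shows that $y$ lies on the side
    of $X_I$ that faces $\star$. As $x_I$ is at the opposite end of $X_I$, the
    arch $I$ shields the two letters.
    \smallskip

    \noindent {\bf Case 3:} $y = x_J$ for another arch $J$. The two letters
    occupy the same gap of the spine in $\tau$, so $I$ and $J$ are open at the
    same time. If they are of the same kind, they are nested, say $J$ inside
    $I$. The gap then lies between $p^I_k$ and $q^I_k$, and $I$ shields the
    two letters by Lemma~\ref{lem:Invariant}~(ii). If they are of different
    kinds, the same lemma shows that their four blocks lie between $x_I$ and
    $x_J$ in $\Omega$. At most one of these blocks contains both ends of the
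    gap. Hence the gap lies between $p_k$ and $q_k$ for at least one of the
    two arches, and this arch shields the two letters.
\end{proof}

\begin{Proposition} \label{prop:Class}
    The linear extensions of $P$, labeled by {\sc Unfold}, form one
    $\equiv_L$-class.
\end{Proposition}
\begin{proof}
    By Lemma~\ref{lem:Comparable}, an exchange allowed by $L$ sends a linear
    extension to a linear extension. By Lemma~\ref{lem:Incomparable}, every
    exchange of adjacent incomparable letters is allowed, and such exchanges
    connect all the linear extensions.
\end{proof}

\subsection{Hardness}

\begin{Theorem} \label{thm:Hard}
    If $L$ is hereditary and satisfies~\eqref{eq:Hypothesis}, then $\Card_L$
    is $\SP$-complete.
\end{Theorem}
\begin{proof}
    The problem is in $\SP$ by Lemma~\ref{lem:InSP}. Given a twin arch diagram
    $D$ and a $g$-spaced sequence $z$ in unary, run {\sc Unfold} and take any
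    linear extension $\sigma$ of $P$. This takes polynomial time. By
    Propositions~\ref{prop:Class} and~\ref{prop:Cycle}, the class of $\sigma$
    has $Z_D(z)$ elements. We conclude by Theorem~\ref{thm:Diagrams} with
    $\varepsilon = 1$.
\end{proof}

\begin{Corollary} \label{cor:Baxter}
    Computing the number of permutations whose Baxter $\mathsf{P}$-symbol is a
    given pair of twin binary trees is $\SP$-complete.
\end{Corollary}
\begin{proof}
    The $\mathsf{P}$-symbol of~\cite{Gir12} is computed by two binary search
    tree insertions, and its fibers are the Baxter classes. Apply
    Theorem~\ref{thm:Hard} to $L = \Ll^* \cup \Lr^*$.
\end{proof}

\section{The dichotomy} \label{sec:Dichotomy}
We now consider a hereditary language $L$ that does not contain
$\Ll^* \cup \Lr^*$. Taking mirror images of permutations exchanges the roles of
$\Ll$ and $\Lr$. We can thus assume that $\Lr^k \notin L$ for some $k \geq 1$,
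so that every word of $L$ has fewer than $k$ letters $\Lr$.

\subsection{The cover graph of a class}
For $\sigma \in \Sn_n$, let $G_k(\sigma)$ be the graph on $\{1, \dots, n\}$ in
which $a < c$ are joined when fewer than $k$ letters $b$ with $a < b < c$ occur
after both $a$ and $c$ in $\sigma$.

\begin{Lemma} \label{lem:Cover}
    The cover graph of $P_L(\sigma)$ is a subgraph of $G_k(\sigma)$.
\end{Lemma}
\begin{proof}
    Let $y$ cover $x$, and let $\tau$ be a linear extension having $xy$ as a
    factor. Exchanging $x$ and $y$ in $\tau$ gives a permutation outside the
    class. Hence their trace is in $L$ and has fewer than $k$ letters $\Lr$.
    Let $b$ be an integer between $x$ and $y$ that occurs after both of them
    in $\sigma$. Then $b \prec y$ fails, so $x \prec b$ by
    Lemma~\ref{lem:Interval}. Thus $b$ contributes a letter $\Lr$ to the
    trace, and there are fewer than $k$ such integers $b$.
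\end{proof}

\subsection{Separators of logarithmic size}
We read $\sigma$ from right to left, and say that its last $t$ letters are
\emph{present at time $t$}. An edge of $G_k(\sigma)$ is \emph{born} at the
first time when both its ends are present. At that time, fewer than $k$ present
letters lie strictly between its ends. A \emph{window} at time $t$ is a set $U$
of $k$ present letters such that its \emph{span} $[\min U, \max U]$ contains no
other present letter. For $0 \leq y \leq n + 1$, a set $S$ of letters is a
\emph{$(y, t)$-cut} if it meets every edge $\{a, c\}$ with $a < y < c$ born
after time $t$, and if it contains $y$ when $1 \leq y \leq n$. A $(y, t)$-cut
is also a $(y, t')$-cut for all $t' \geq t$.

\begin{Lemma} \label{lem:Cut}
    Let $U$ be a window at time $t$ whose span has $d$ elements. There are a
    letter $y$ in this span and a $(y, t)$-cut $S$ such that $U \subseteq S$
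    and $|S| \leq k (2 + \log_2 d)$.
\end{Lemma}
\begin{proof}
    No edge born after time $t$ has one end on each side of the span, since
    the $k$ letters of $U$ would lie between its ends. So if $d < 2k$, we can
    take the whole span for $S$ and any of its letters for $y$.

    If $d \geq 2k$, we use induction on $d$. Let $t'$ be the first time when
    the span contains $2k$ present letters. The $k$ smallest and the $k$
    largest of them form two windows $U_1$ and $U_2$ at time $t'$, with
    disjoint spans. One of these spans has at most $d / 2$ elements. The
    induction hypothesis for that window gives a letter $y$ and a
    $(y, t')$-cut $S'$. Let $S := S' \cup U_1 \cup U_2$. Then $U \subseteq S$
    and $|S| \leq |S'| + k \leq k(2 + \log_2 d)$. Consider an edge $\{a, c\}$
    with $a < y < c$, born after time $t$. If it is born after time $t'$, it
    meets $S'$. Otherwise both its ends are present at time $t'$. By the first
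    sentence of the proof, one of them is in the span of $U$, and hence in
    $U_1 \cup U_2$.
\end{proof}

\begin{Proposition} \label{prop:Separator}
    For any set $Y$ of letters, there is a set $S$ of at most
    $3k (3 + \log_2 n)$ letters such that each connected component of
    $G_k(\sigma) - S$ contains at most $2|Y| / 3$ elements of $Y$.
\end{Proposition}
\begin{proof}
    Let $\kappa := k(2 + \log_2 n)$, and write $]y, y'[$ for the set of
    letters strictly between $y$ and $y'$. Call a triple $(y, y', t)$ with
    $y < y'$ \emph{admissible} if $]y, y'[$ contains at most $3k$ letters
    present at time $t$, and if there are a $(y, t)$-cut and a $(y', t)$-cut
    of size at most $\kappa$.

    Removing these two cuts and these present letters disconnects $]y, y'[$
    from the rest of the graph. Indeed, a remaining edge that leaves $]y, y'[$
    would be born after time $t$ and would pass over $y$ or $y'$, so it would
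    meet one of the cuts.

    We may assume that $Y$ is not empty. The triple $(0, n + 1, 0)$ is
    admissible, with empty cuts. Among the admissible triples such that
    $]y, y'[$ contains more than $2|Y| / 3$ elements of $Y$, choose one with
    $y' - y$ minimal. If $]y, y'[$ has at most $3k$ letters, take it for $S$.
    Otherwise, choose a time $t' \geq t$ when exactly $3k$ of its letters are
    present. The $k$ middle ones form a window, and Lemma~\ref{lem:Cut} gives
    a letter $y''$ in $]y, y'[$ and a $(y'', t')$-cut of size at most
    $\kappa$. The triples $(y, y'', t')$ and $(y'', y', t')$ are admissible.
    By minimality, each of $]y, y''[$ and $]y'', y'[$ contains at most
    $2|Y| / 3$ elements of $Y$.

    Let $S$ consist of the three cuts and of the $3k$ present letters, so that
    $|S| \leq 3\kappa + 3k$. Each component of $G_k(\sigma) - S$ lies in
    $]y, y''[$, in $]y'', y'[$, or outside $]y, y'[$. In the last case it
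    contains fewer than $|Y| / 3$ elements of $Y$.
\end{proof}

\subsection{The main theorem}
We use three known facts about graphs and posets on $n$ elements.
\begin{enumerate}[label = (T\arabic*)]
    \item Assume that for each vertex set $Y$, one can delete at most $w$
    vertices so that each component keeps at most $2|Y| / 3$ elements of $Y$.
    Then the graph has treewidth $O(w)$~\cite{RS86}. \label{item:T1}
    \item For a graph of treewidth $w$, a tree decomposition of width $O(w)$
    can be found in time $2^{O(w)} n^2$~\cite{RS95}. \label{item:T2}
    \item Given a tree decomposition of width $w$ of the cover graph of a
    poset $P$, one can compute $e(P)$ in time $n^{w + O(1)}$~\cite{KHNK16}.
    \label{item:T3}
\end{enumerate}

\begin{Theorem} \label{thm:Dichotomy}
    Let $L$ be a hereditary language such that $\Hopf_L \ne \FQSym$.
    \begin{enumerate}[label = (\roman*)]
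        \item If $\Hopf_L$ contains $\Baxter$, then $\Card_L$ is
        $\SP$-complete.
        \item Otherwise, $\Card_L$ can be solved in time $n^{O(\log n)}$ on
        permutations of size $n$.
    \end{enumerate}
\end{Theorem}
\begin{proof}
    By~\eqref{eq:ContainsBaxter}, assertion (i) is Theorem~\ref{thm:Hard}. For
    (ii), compute $P_L(\sigma)$ by Lemma~\ref{lem:InSP}. By
    Lemma~\ref{lem:Cover}, Proposition~\ref{prop:Separator}
    and~\ref{item:T1}, its cover graph has treewidth $O(k \log n)$, where $k$
    depends only on $L$. We conclude by~\ref{item:T2} and~\ref{item:T3}.
\end{proof}

\section{Connections with other counting problems} \label{sec:Connections}

\subsection{Connection with rectangulations}
The Baxter classes are the fibers of the map from permutations to diagonal
rectangulations~\cite{LR12}. The fibers of Reading's map from permutations to
generic rectangulations~\cite{Rea12} are the classes of $\equiv_L$ for
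$L = \Ll^*\Lr^* \cup \Lr^*\Ll^*$. Both languages
satisfy~\eqref{eq:Hypothesis}. Hence, for either kind of rectangulation,
counting the permutations that produce a given one is $\SP$-complete.

\subsection{Connection with planar lattices and interval orders}
A lattice is \emph{planar} if its Hasse diagram has an upward drawing without
crossings. An \emph{interval order} is a poset whose elements can be
represented by real intervals, so that $x \prec y$ if and only if the interval
of $x$ lies entirely to the left of that of $y$.

\begin{Theorem} \label{thm:Posets}
    Counting linear extensions is $\SP$-complete for the posets that are
    planar lattices, are interval orders, and have a cover graph of maximal
    degree at most three.
\end{Theorem}
\begin{proof}
    By Proposition~\ref{prop:Cycle} and Theorem~\ref{thm:Diagrams}, it is
    enough to check these properties for $P(D, z)$, where $D$ is a twin arch
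    diagram and $z$ is $2$-spaced. Draw the spine vertically. Draw the
    chains~\eqref{eq:Poset} as half-circles, on the left for the upper arches
    and on the right for the lower ones. This is an upward drawing without
    crossings of a poset with a minimum and a maximum, and such a poset is a
    lattice~\cite{BFR72}. Each element of the spine is the end of at most one
    half-circle, so the degrees are at most three. Finally, represent $v_t$ by
    $[t, t]$ and $x_I$ by
    $\left[z_{a_I} + \frac{1}{2}, z_{b_I} - \frac{1}{2}\right]$.
\end{proof}

Planar lattices have dimension at most two~\cite{BFR72}, so
Theorem~\ref{thm:Posets} contains the theorem of Dittmer and Pak~\cite{DP20} on
posets of dimension two.

\subsection{Connection with permanents}

\begin{Theorem} \label{thm:Permanent}
    Computing the permanent is $\SP$-complete for square $0/1$-matrices in
    which the ones of each row are consecutive. Equivalently, counting perfect
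    matchings is $\SP$-complete for convex bipartite graphs.
\end{Theorem}
\begin{proof}
    The problem is clearly in $\SP$. Let $D$ be a twin arch diagram of size
    $s$ and $z$ be an increasing sequence, and let
    $N := z_{2s} - z_1 \geq s$ be the number of gaps. Consider the maps $f$ of
    the proof of Proposition~\ref{prop:Cycle}. The sum of the signs of the
    permutations $\pi$ with $f \circ \pi = f$ is $1$ if $f$ is injective and
    $0$ otherwise. The number of injective maps $f$ is therefore
    \begin{equation}
        \sum_{\pi \in \Sn(D)} \operatorname{sgn}(\pi)
        \prod_{\gamma \mbox{ \scriptsize cycle of } \pi} d_\gamma(z)
        = (-1)^s Z_D(-z).
    \end{equation}
    Form the matrix whose columns are the gaps, with one row for each arch,
    marking its allowed gaps, and with $N - s$ further rows of ones. The ones
    of each row are consecutive, and the permanent is
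    $(N - s)! \, (-1)^s Z_D(-z)$. We conclude by Theorem~\ref{thm:Diagrams}
    with $\varepsilon = -1$.
\end{proof}

\subsection{Summary}
Table~\ref{tab:Summary} places some known congruences in the dichotomy. We do
not know whether the bound $n^{O(\log n)}$ of
Theorem~\ref{thm:Dichotomy}~(ii) can be made polynomial, even for $2$-twists.
Our hardness results concern exact counting only. Since every class is the set
of linear extensions of a poset, its cardinality can be approximated in
randomized polynomial time~\cite{DFK91}.

\begin{table}[ht]
    \centering
    \begin{tabular}{l|l|l}
        Congruence & Language $L$ & Cardinality of a class \\ \hline
        Hypoplactic & $\{\epsilon\}$ & determinant \\
        Sylvester~\cite{HNT05} & $\Ll^*$ & hook length formula \\
        $k$-twist~\cite{Pil18} & fewer than $k$ letters $\Lr$
            & time $n^{O(\log n)}$ \\
        Baxter~\cite{Gir12,LR12} & $\Ll^* \cup \Lr^*$ & $\SP$-complete \\
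        Generic rectangulations~\cite{Rea12}
            & $\Ll^*\Lr^* \cup \Lr^*\Ll^*$ & $\SP$-complete
    \end{tabular}
    \medskip
    \caption{Some congruences and the cardinalities of their classes.}
    \label{tab:Summary}
\end{table}

\begin{thebibliography}{KHNK16}

\bibitem[ACFF25]{ACFF25}
A.~Asinowski, J.~Cardinal, S.~Felsner, and \'E.~Fusy.
Combinatorics of rectangulations: old and new bijections.
\emph{Comb. Theory}, 5(1), 2025.

\bibitem[BFR72]{BFR72}
K.~A. Baker, P.~C. Fishburn, and F.~S. Roberts.
Partial orders of dimension 2.
\emph{Networks}, 2:11--28, 1972.

\bibitem[BjW91]{BjW91}
A.~Bj\"orner and M.~L. Wachs.
Permutation statistics and linear extensions of posets.
\emph{J. Combin. Theory Ser. A}, 58:85--114, 1991.

\bibitem[BW91]{BW91}
G.~Brightwell and P.~Winkler.
Counting linear extensions.
\emph{Order}, 8:225--242, 1991.

\bibitem[DFK91]{DFK91}
M.~Dyer, A.~Frieze, and R.~Kannan.
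A random polynomial-time algorithm for approximating the volume of convex
bodies.
\emph{J. ACM}, 38:1--17, 1991.

\bibitem[DGH01]{DGH01}
P.~Diaconis, R.~Graham, and S.~P. Holmes.
Statistical problems involving permutations with restricted positions.
In \emph{State of the Art in Probability and Statistics}, IMS Lecture Notes
Monogr. Ser. 36, pages 195--222, 2001.

\bibitem[DJM17]{DJM17}
M.~Dyer, M.~Jerrum, and H.~M\"uller.
On the switch Markov chain for perfect matchings.
\emph{J. ACM}, 64(2), 2017.

\bibitem[DP20]{DP20}
S.~Dittmer and I.~Pak.
Counting linear extensions of restricted posets.
\emph{Electron. J. Combin.}, 27(4), 2020. Full version: arXiv:1802.06312.

\bibitem[FRT54]{FRT54}
J.~S. Frame, G.~de~B. Robinson, and R.~M. Thrall.
The hook graphs of the symmetric group.
\emph{Canad. J. Math.}, 6:316--324, 1954.

\bibitem[Gir12]{Gir12}
S.~Giraudo.
Algebraic and combinatorial structures on pairs of twin binary trees.
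\emph{J. Algebra}, 360:115--157, 2012.

\bibitem[Hig52]{Hig52}
G.~Higman.
Ordering by divisibility in abstract algebras.
\emph{Proc. London Math. Soc. (3)}, 2:326--336, 1952.

\bibitem[HNT05]{HNT05}
F.~Hivert, J.-C. Novelli, and J.-Y. Thibon.
The algebra of binary search trees.
\emph{Theoret. Comput. Sci.}, 339:129--165, 2005.

\bibitem[Jer87]{Jer87}
M.~Jerrum.
Two-dimensional monomer-dimer systems are computationally intractable.
\emph{J. Stat. Phys.}, 48:121--134, 1987.

\bibitem[KHNK16]{KHNK16}
K.~Kangas, T.~Hankala, T.~Niinim\"aki, and M.~Koivisto.
Counting linear extensions of sparse posets.
In \emph{Proc. IJCAI 2016}, pages 603--609, 2016.

\bibitem[LR12]{LR12}
S.~Law and N.~Reading.
The Hopf algebra of diagonal rectangulations.
\emph{J. Combin. Theory Ser. A}, 119:788--824, 2012.

\bibitem[Mee19]{Mee19}
E.~Meehan.
Baxter posets.
\emph{Electron. J. Combin.}, 26(3), 2019.

\bibitem[OUU10]{OUU10}
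Y.~Okamoto, R.~Uehara, and T.~Uno.
Counting the number of matchings in chordal and chordal bipartite graph
classes.
In \emph{Proc. WG 2009}, Lecture Notes in Comput. Sci. 5911, pages 296--307,
2010.

\bibitem[Pil18]{Pil18}
V.~Pilaud.
Brick polytopes, lattice quotients, and Hopf algebras.
\emph{J. Combin. Theory Ser. A}, 155:418--457, 2018.

\bibitem[Rea05]{Rea05}
N.~Reading.
Lattice congruences, fans and Hopf algebras.
\emph{J. Combin. Theory Ser. A}, 110:237--273, 2005.

\bibitem[Rea12]{Rea12}
N.~Reading.
Generic rectangulations.
\emph{European J. Combin.}, 33:610--623, 2012.

\bibitem[Rea15]{Rea15}
N.~Reading.
Noncrossing arc diagrams and canonical join representations.
\emph{SIAM J. Discrete Math.}, 29:736--750, 2015.

\bibitem[RS86]{RS86}
N.~Robertson and P.~D. Seymour.
Graph minors. II. Algorithmic aspects of tree-width.
\emph{J. Algorithms}, 7:309--322, 1986.

\bibitem[RS95]{RS95}
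N.~Robertson and P.~D. Seymour.
Graph minors. XIII. The disjoint paths problem.
\emph{J. Combin. Theory Ser. B}, 63:65--110, 1995.

\bibitem[Vad01]{Vad01}
S.~P. Vadhan.
The complexity of counting in sparse, regular, and planar graphs.
\emph{SIAM J. Comput.}, 31:398--427, 2001.

\bibitem[Val79]{Val79}
L.~G. Valiant.
The complexity of enumeration and reliability problems.
\emph{SIAM J. Comput.}, 8:410--421, 1979.

\end{thebibliography}

\end{document}
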